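\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cl}{\overline\Omega}
\newcommand{\dn}{\partial_\nu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Solvability and coefficient recovery for second harmonic generation under strong illumination}
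\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semilinear Helmholtz system of second harmonic generation in an absorbing medium, in dimension two or three, with no smallness condition on the illumination. We prove that the Dirichlet problem is solvable for all boundary data and that all solutions obey an a priori bound. For generic data the number of solutions is odd, and it can exceed one. We then show that finitely many thermoacoustic internal measurements determine all four coefficients of the model, with Lipschitz stability. The illuminations can be taken from any prescribed open set, they do not depend on the unknown medium, and one need not know which solution each experiment produces. The forward theory rests on a scale-critical $L^1$ estimate for the normal derivative.
\end{abstract}

\noindent\textbf{Key words.} Second harmonic generation, large data, a priori estimates, inverse problems, internal data, Lipschitz stability, thermoacoustic imaging

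\smallskip
\noindent\textbf{AMS subject classifications.} 35R30, 35B45, 35J57, 78A46, 78A60

\section{Introduction}

Let $k>0$, and let $\Omega$ be a smooth bounded domain in $\R^2$ or $\R^3$. A wave $u$ and its second harmonic $v$ are modeled by
\begin{equation}\label{EQ:SHG}
\begin{array}{rcll}
\Delta u+k^2(1+\eta)u+ik\sigma u&=&-k^2\gamma u^*v,&\text{in }\Omega,\\
\Delta v+4k^2(1+\eta)v+2ik\sigma v&=&-4k^2\gamma u^2,&\text{in }\Omega,\\
(u,v)&=&(g,h),&\text{on }\pO.
\end{array}
\end{equation}
Here $\eta$ and $\gamma$ are the linear and quadratic susceptibilities, $\sigma$ is the absorption, and the star is complex conjugation. A thermoacoustic experiment provides the internal datum
\begin{equation}\label{EQ:Data}
H=\Gamma\sigma\,(|u|^2+|v|^2)\quad\text{in }\Omega,
\end{equation}
where $\Gamma$ is the Gr\"uneisen coefficient. The inverse problem is to find $c=(\Gamma,\eta,\sigma,\gamma)$ from such data.

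Ren and Soedjak~\cite{RS} introduced this problem, following work on linear thermoacoustic models~\cite{AGJN,BRUZ,BZ}. They solve~\eqref{EQ:SHG} for small $(g,h)$ and differentiate $H$ at zero amplitude. The second derivative gives $(\Gamma,\eta,\sigma)$ under nondegeneracy conditions on the data. The third gives $\gamma$, if $\Omega$ is small and Neumann data are also measured. As they point out, the second harmonic has a visible effect only when the source is strong, and for strong sources they have no solvability result for~\eqref{EQ:SHG}. They ask whether the weak-source assumption can be removed, whether finitely many measurements suffice, and whether the small domain and the Neumann data can be dispensed with.

Smallness is a standing assumption for fully coupled models of second harmonic generation. It appears in the existence theory for films~\cite{BD}, for Maxwell's equations~\cite{AZ} and for scattering~\cite{DM}, and in the recent inverse results~\cite{MMS,YZZ}. A\"issa~\cite{Aissa} allows arbitrary bounded susceptibilities, in a setting where the nonlinear material fills a small ball. We know of no existence theorem for~\eqref{EQ:SHG} with large data. For scalar nonlinear Helmholtz equations, degree theory has been used in~\cite{CEW}. For scalar semilinear equations, inverse boundary problems near an arbitrary solution are treated in~\cite{JNS}.

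This paper answers the questions above. There are two main results.

First, \eqref{EQ:SHG} has a solution for every $(g,h)$, and all solutions are bounded in terms of the data (Theorem~\ref{THM:Existence}). Generically their number is odd, and it can be three or more (Theorem~\ref{THM:Generic}). Thus under strong illumination the measurement is a multivalued function of $(g,h)$.

Second, this does not obstruct the inverse problem (Theorem~\ref{THM:Stability}). Take any sequence of illuminations that is dense in some open set, for instance a tiny ball around a very strong source. For each a priori bound on the coefficients there are $N_s$ and $C$ such that
\[
\|c-\wt c\|_{\cH^1(\Omega)}\le C\sum_{j=1}^{N_s}\|H_j-\wt H_j\|_{\cH^4(\Omega)}
\]
for any two admissible media, whichever solutions generate the data. Here $\cH^s$ is the $L^2$ Sobolev space. The estimate uses the measurements themselves, not their derivatives in the amplitude. It needs no boundary measurements, no nondegeneracy hypothesis and no restriction on the size of $\Omega$. We do require smoother coefficients than~\cite{RS}, and $N_s$ is not explicit.

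The difficulty in the forward problem is that energy conservation bounds $\|(u,v)\|_{L^2}^2$ only by the $L^1$ norm of the normal derivative, and these two quantities scale in the same way under the natural dilation of the system. The key step, Proposition~\ref{PROP:Flux}, is the reverse inequality with an arbitrarily small constant. For the inverse problem, the key observation is that internal data along a branch of solutions already fix the Neumann data.

Section~\ref{SEC:Forward} treats the forward problem. Section~\ref{SEC:Unique} proves uniqueness from a branch of solutions, and Section~\ref{SEC:Stab} proves stability from finitely many measurements. Section~\ref{SEC:Concl} lists what remains open. The appendices contain the proofs of the flux estimate and of a linear lemma.

\section{The forward model and its linearization}\label{SEC:Forward}

The following hypotheses are in force throughout.
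\begin{enumerate}
\item[($\mathcal A$-i)] $\Omega\subset\R^d$ is a bounded domain with smooth boundary, and $d\in\{2,3\}$.
\item[($\mathcal A$-ii)] $\Gamma,\eta,\sigma,\gamma\in C^2(\cl;\R)$, and $\Gamma,\sigma,\gamma>0$ on $\cl$.
\end{enumerate}
We write $U=(u,v)$, $G=(g,h)$ and $a=\Gamma\sigma$. We identify $\C^2$ with Euclidean $\R^4$, so that $U\cdot U'=\re(uu'^*+vv'^*)$ and $H=a|U|^2$. With
\[
\sA(U)=k^2(u,4v),\qquad \sS(U)=k(iu,2iv),\qquad \sB(U)=k^2(u^*v,4u^2),
\]
the system becomes
\[
\Delta U+\cN_c(U)=0,\quad U|_{\pO}=G,\qquad \cN_c:=(1+\eta)\sA+\sigma\sS+\gamma\sB .
\]
Note that $U\cdot\sS(U)=0$. We use standard $L^p$ and Schauder estimates and the Leray--Schauder degree~\cite{Deimling,GT}.

\subsection{Solvability for large boundary data}

\begin{theorem}\label{THM:Existence}
Let $\alpha\in(0,1)$. For every $G\in C^{2,\alpha}(\pO;\C^2)$, problem~\eqref{EQ:SHG} has a solution in $C^{2,\alpha}(\cl;\C^2)$. Moreover, if
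\[
\|(\eta,\sigma,\gamma)\|_{C^2(\cl)}\le R,\qquad \sigma,\gamma\ge 1/R,\qquad \|G\|_{C^{2,\alpha}(\pO)}\le R,
\]
then every solution satisfies $\|U\|_{C^{2,\alpha}(\cl)}\le C(\Omega,k,\alpha,R)$.
\end{theorem}

The proof depends on the next estimate, which is established in Appendix~\ref{APP:Flux}. It involves no sign condition on the solution or on the polynomial.

\begin{proposition}\label{PROP:Flux}
Let $P$ be a homogeneous cubic polynomial on $\R^m$, and let $\|\gamma\|_{C^2(\cl)}\le K$ and $\gamma\ge1/K$. Suppose that $\Phi\in C^2(\cl;\R^m)$ vanishes on $\pO$ and that
\begin{equation}\label{EQ:Ineq}
|\Delta\Phi+\gamma\nabla P(\Phi)|\le K(1+|\Phi|)\quad\text{in }\Omega .
\end{equation}
Then $\|\nabla\Phi\|_{L^2}^2\le C(1+\|\Phi\|_{L^2}^6)$, and for every $\eps>0$,
\begin{equation}\label{EQ:Flux}
\|\dn\Phi\|_{L^1(\pO)}\le\eps\|\Phi\|_{L^2(\Omega)}^2+C_\eps .
\end{equation}
The constants depend only on $\Omega$, $P$, $K$ and, in the case of $C_\eps$, on $\eps$.
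\end{proposition}

\begin{proof}[Proof of Theorem~\ref{THM:Existence}]
Multiply the first equation by $4u^*$ and the second by $v^*$, integrate, add, and take imaginary parts. The cubic terms cancel, which leaves the Manley--Rowe energy balance (see~\cite{Boyd}):
\begin{equation}\label{EQ:MR}
k\int_\Omega\sigma(4|u|^2+2|v|^2)\,dx=-\im\int_{\pO}(4g^*\dn u+h^*\dn v)\,dS .
\end{equation}
Hence $\|U\|_{L^2}^2\le C\|\dn U\|_{L^1(\pO)}$.

Put $z=v/\sqrt8$ and $P(u,z)=\sqrt2\,k^2\re(u^2z^*)$. The real gradient of $P$ is $\nabla P=k^2(\sqrt8\,u^*z,\sqrt2\,u^2)$, so the quadratic terms in the system for $(u,z)$ are exactly $\gamma\nabla P$. Let $\Phi$ be $(u,z)$ minus the harmonic extension of its boundary values. That extension is bounded in $C^{2,\alpha}(\cl)$, so~\eqref{EQ:Ineq} holds with $K=K(\Omega,k,\alpha,R)$. By~\eqref{EQ:Flux},
\[
\|U\|_{L^2}^2\le C\eps\|U\|_{L^2}^2+C_\eps' .
\]
A small fixed $\eps$ gives an $L^2$ bound. The first assertion of Proposition~\ref{PROP:Flux} then bounds $\Phi$ in $\cH^1\subset L^6$. So $\Delta\Phi$ is bounded in $L^3$, and $\Phi$ is bounded in $W^{2,3}\subset C^{0,\alpha}$. Schauder estimates give the bound in $C^{2,\alpha}$.

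For $U\in C^{0,\alpha}(\cl;\C^2)$ let $T_G(U)$ be the solution $T$ of
\[
\Delta T+(1+\eta)\sA(T)+\sigma\sS(T)=-\gamma\sB(U),\qquad T|_{\pO}=G .
\]
This linear problem is uniquely solvable because $\sigma>0$; see~\cite[Appendix~A]{RS}. The map $T_G$ is compact, and its fixed points are the solutions of~\eqref{EQ:SHG}. The fixed points of $T_{tG}$, $0\le t\le1$, are uniformly bounded by the first part of the proof. By~\eqref{EQ:MR}, the only fixed point of $T_0$ is $0$, and $DT_0(0)=0$. Therefore, on all large balls,
\begin{equation}\label{EQ:Degree}
\deg(I-T_G)=\deg(I-T_0)=1,
\end{equation}
and a solution exists.
\end{proof}

\subsection{Linearization at a large solution}

From now on the illuminations lie in $\cG:=\cH^{11/2}(\pO;\C^2)$, and the coefficients lie in one of the classes
\[
\cY_R:=\{c=(\Gamma,\eta,\sigma,\gamma)\in\cH^6(\Omega;\R^4):\ \|c\|_{\cH^6}\le R,\ \ \Gamma,\sigma,\gamma\ge1/R\}.
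\]
Recall that $\cH^s(\Omega)$ is an algebra for $s\ge2$ and that $\cH^{s+2}(\Omega)\subset C^s(\cl)$. The set $\cY_R$ is compact in $\cH^4$.

\begin{lemma}\label{LEM:Compact}
Let $c_n\in\cY_R$ converge to $c$ in $\cH^4$, let $G_n\to G$ in $\cG$, and let $U_n$ be any solution for $(c_n,G_n)$. Then $U_n$ is bounded in $\cH^6$, and a subsequence converges in $\cH^6$ to a solution for $(c,G)$.
\end{lemma}

\begin{proof}
Theorem~\ref{THM:Existence} bounds $U_n$ in $\cH^2$. Elliptic regularity, applied twice, bounds it in $\cH^6$. Along a subsequence $U_n$ converges in $\cH^4$. Then so does $\Delta U_n=-\cN_{c_n}(U_n)$, and hence $U_n$ converges in $\cH^6$.
\end{proof}

The linearization at a solution $U$ is $\Delta+V$, where $V=D\cN_c(U)$ is a real $4\times4$ matrix with entries in $\cH^6$. We call $U$ \emph{nondegenerate} if the Dirichlet problem for $\Delta+V$ has trivial kernel. That problem is then uniquely solvable, with the usual $W^{2,p}$ estimates. A \emph{branch} on an open set $\cO\subset\cG$ is a smooth map $G\mapsto U(G)\in\cH^6$ whose value at each $G\in\cO$ is a nondegenerate solution with boundary data $G$. Its derivative $W=U'(G)\varphi$ is the solution of
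\begin{equation}\label{EQ:Lin}
(\Delta+V)W=0,\qquad W|_{\pO}=\varphi .
\end{equation}

The next lemma collects facts about complex geometrical optics solutions~\cite{Hahner,SU}; a proof is in Appendix~\ref{APP:CGO}. In (a) and (b) the target $\R^4$ is complexified and the dot product is extended bilinearly. This is unrelated to the identification $\R^4=\C^2$: real and imaginary parts are again $\R^4$-valued.

\begin{lemma}\label{LEM:CGO}
Let $V\in\cH^6(\Omega;\R^{4\times4})$. Let $\zeta=\tau(\theta+i\theta')$, where $\theta,\theta'\in\R^d$ are orthonormal and $\tau$ is large.
\begin{enumerate}
\item[(a)] $\|e^{-\zeta\cdot x}Z\|_{L^2}\le C\tau^{-1}\|e^{-\zeta\cdot x}(\Delta+V)Z\|_{L^2}$ for all $Z\in\cH^2_0(\Omega)$.
\item[(b)] For each $w\in\R^4$, the equation $(\Delta+V)W=0$ has a solution $W=e^{\zeta\cdot x}(w+r)$ with $\|r\|_{\cH^6}\le C|w|/\tau$.
\item[(c)] $\Delta+V$ maps $\cH^6(\Omega;\R^4)$ onto $\cH^4(\Omega;\R^4)$.
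\item[(d)] For each $x\in\cl$, the pairs $(W(x),\nabla W(x))$ of the real $\cH^6$ solutions of $(\Delta+V)W=0$ fill $\R^4\times\R^{4d}$.
\end{enumerate}
\end{lemma}

By (d) and~\eqref{EQ:Lin}, every branch has the following property:
\begin{equation}\label{EQ:Open}
\text{for each $x\in\cl$, the map } G\mapsto\big(U(G)(x),\nabla U(G)(x)\big)\text{ is open.}
\end{equation}

\begin{theorem}\label{THM:Generic}
Let $c\in\cY_R$.
\begin{enumerate}
\item[(i)] There is an open dense set $\mathcal R_c\subset\cG$ on which all solutions are nondegenerate and their number is finite and odd. Every point of $\mathcal R_c$ has a neighborhood on which the solutions form finitely many branches.
\item[(ii)] If $k$ is sufficiently small, depending on $\Omega$ and $c$, there is a nonempty open set of illuminations with at least three solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We follow the scheme used in~\cite{FT} for the Navier--Stokes equations. By Lemma~\ref{LEM:CGO}(c), the set $\{U\in\cH^6:\Delta U+\cN_c(U)=0\}$ is a smooth separable Hilbert manifold. The trace map from this manifold to $\cG$ is Fredholm of index zero, and its regular points are the nondegenerate solutions. It is proper by Lemma~\ref{LEM:Compact}.

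The Sard--Smale theorem~\cite{Smale} states that the regular values of a smooth Fredholm map between separable Banach manifolds form a residual set. Let $\mathcal R_c$ be this set. It is open by properness. Properness and the inverse function theorem also give the finitely many branches. Each nondegenerate solution has index $\pm1$, so their number is odd by~\eqref{EQ:Degree}.

(ii) Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta\psi=\lambda\gamma\psi$, and fix $t\in(\lambda_1,\lambda_2)$. For $G=(0,t/k^2)$ one solution is $U=(0,tv_k/k^2)$, where $v_k$ solves the linear equation at wave number $2k$ with boundary value $1$. As $k\to0$ we have $v_k\to1$ in $C^{2,\alpha}$, so $DT_G(U)$ converges in operator norm to
\[
(w_1,w_2)\mapsto\big(t(-\Delta)^{-1}(\gamma w_1^*),\,0\big).
\]
The nonzero eigenvalues of this real-linear map are $\pm t/\lambda_j$. None equals $1$, and exactly one, which is simple, exceeds $1$. Thus for small $k$ the solution $U$ is nondegenerate with index $-1$. Such a solution persists for nearby illuminations. For those in $\mathcal R_c$, \eqref{EQ:Degree} forces at least two further solutions.
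\end{proof}

\section{The determination of $(\Gamma,\eta,\sigma,\gamma)$ from a branch}\label{SEC:Unique}

We show that the data along one branch, over an arbitrarily small ball of illuminations, determine the medium. We prove the linearized statement at the same time, since both are needed in Section~\ref{SEC:Stab}. For a quadruple of real functions $b=(\wh a,\wh\eta,\wh\sigma,\wh\gamma)$, set
\[
\wh\cN:=\wh\eta\,\sA+\wh\sigma\,\sS+\wh\gamma\,\sB .
\]
When two media are compared, $b=(a-\wt a,\eta-\wt\eta,\sigma-\wt\sigma,\gamma-\wt\gamma)$, and then $\wh\cN=\cN_c-\cN_{\wt c}$.

\begin{theorem}\label{THM:Unique}
Let $c\in\cY_R$, and let $U$ be a branch for $c$ on a ball $\cO\subset\cG$.
\begin{enumerate}
\item[(i)] Let $\wt U$ be a branch on $\cO$ for $\wt c\in\cY_R$. If $a|U(G)|^2=\wt a|\wt U(G)|^2$ in $\Omega$ for all $G\in\cO$, then $c=\wt c$ and $U=\wt U$.
\item[(ii)] Let $b\in L^6(\Omega;\R^4)$, and let $Y=Y(G)\in W^{2,6}$ solve
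\begin{equation}\label{EQ:LinY}
(\Delta+V)Y=-\wh\cN(U),\qquad Y|_{\pO}=0 .
\end{equation}
If $\wh a|U|^2+2aU\cdot Y=0$ in $\Omega$ for all $G\in\cO$, then $b=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) put $Y=U-\wt U$ and $\wt V=D\cN_{\wt c}(\wt U)$. In case (ii) put $\wt a=a$, $\wt U=U$ and $\wt V=V$. In both cases $Y$ depends smoothly on $G$, with values in $W^{2,6}\subset C^1(\cl)$, and
\begin{equation}\label{EQ:Id0}
\wh a|U|^2+\wt a\,(U+\wt U)\cdot Y=0\ \text{ in }\Omega,\qquad Y=0\ \text{ on }\pO .
\end{equation}
By~\eqref{EQ:Open}, each $x\in\cl$ admits a $G$ with $U(G)(x)\ne0$. Hence~\eqref{EQ:Id0} shows that $\wh a\in C^1(\cl)$ in case (ii) as well.

Fix $G\in\cO$. For $\varphi\in\cG$ let $W=U'(G)\varphi$ and $Z=Y'(G)\varphi$. Differentiating the hypothesis gives, in both cases,
\begin{equation}\label{EQ:Id1}
p\cdot W+\wt a\,\wt U\cdot Z=0,\qquad p:=\wh aU+\wt aY .
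\end{equation}
Differentiating the equations gives
\begin{equation}\label{EQ:Z}
(\Delta+\wt V)Z=QW,\qquad Z|_{\pO}=0,
\end{equation}
with a matrix $Q\in L^6$ that does not depend on $\varphi$. Indeed, $Q=\wt V-V$ in case (i), and $QW=-\gamma D^2\sB(W,Y)-D\wh\cN(U)W$ in case (ii).

\medskip\noindent\emph{Step 1: the normal derivative of $Y$ vanishes.}
On $\pO$, \eqref{EQ:Id0} reads $\wh a|G|^2=0$. Since $G$ varies in an open set, $\wh a=0$ on $\pO$, and so $p=0$ there. The normal derivative of~\eqref{EQ:Id1} is therefore
\begin{equation}\label{EQ:Id2}
\dn p\cdot\varphi+\wt a\,G\cdot\dn Z=0\quad\text{on }\pO .
\end{equation}
Fix $x\in\pO$ and $w\in\R^4$. Choose smooth $\varphi_n$ with $\varphi_n(x)=w$, $|\varphi_n|\le|w|$, and supports shrinking to $x$. Their harmonic extensions are bounded by $|w|$ and tend to zero pointwise in $\Omega$, hence in $L^{12}$. By nondegeneracy, the solutions $W_n$ of~\eqref{EQ:Lin} also tend to zero in $L^{12}$. Then $QW_n\to0$ in $L^4$, and~\eqref{EQ:Z} gives $Z_n\to0$ in $W^{2,4}\subset C^1(\cl)$. Passing to the limit in~\eqref{EQ:Id2} at $x$, we find $\dn p(x)\cdot w=0$. Thus
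\[
(\dn\wh a)\,G+\wt a\,\dn Y=0\quad\text{on }\pO .
\]
On the other hand, the normal derivative of~\eqref{EQ:Id0} is
\[
(\dn\wh a)|G|^2+2\wt a\,G\cdot\dn Y=0\quad\text{on }\pO .
\]
Together these give $(\dn\wh a)|G|^2=0$ for all $G\in\cO$. So $\dn\wh a=0$, and $\dn Y(G)=0$ for all $G\in\cO$. Differentiating in $G$, we obtain $\dn Z=0$. Hence $Z\in\cH^2_0(\Omega)$ for every $\varphi$.

\medskip\noindent\emph{Step 2: $p$ vanishes in $\Omega$.}
By linearity, \eqref{EQ:Id1} and~\eqref{EQ:Z} apply to the solutions $W=e^{\zeta\cdot x}(w+r)$ of Lemma~\ref{LEM:CGO}(b). By Step~1 and Lemma~\ref{LEM:CGO}(a) for $\wt V$,
\[
\|p\cdot(w+r)\|_{L^2}\le C\|e^{-\zeta\cdot x}Z\|_{L^2}\le C\tau^{-1}\|Q\|_{L^2}\|w+r\|_{L^\infty}.
\]
Letting $\tau\to\infty$ gives $p\cdot w=0$ for every $w$. Thus $p=0$.

\medskip\noindent\emph{Step 3: conclusion.}
In case (i), $p=0$ means $aU=\wt a\wt U$. Combined with $a|U|^2=\wt a|\wt U|^2$, this gives $\wh a|U|^2=0$. In case (ii), substituting $aY=-\wh aU$ into~\eqref{EQ:Id0} gives the same identity. As $G\in\cO$ is arbitrary, $\wh a=0$, and then $Y=0$.

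In both cases the equation for $Y$ now says that $\wh\cN(U(G))=0$ almost everywhere. Using a countable dense set of $G$ and continuity, we see that for almost every $x$ this holds for all $G\in\cO$. By~\eqref{EQ:Open}, the polynomial map $\wh\eta(x)\sA+\wh\sigma(x)\sS+\wh\gamma(x)\sB$ vanishes on an open subset of $\R^4$. Since $\sA,\sS,\sB$ are linearly independent, $b=0$. In case (i) we finally use $\Gamma=a/\sigma$.
\end{proof}

\section{Stability from finitely many measurements}\label{SEC:Stab}

\begin{theorem}\label{THM:Stability}
Let $(G_j)_{j\ge1}$ be a sequence in $\cG$ whose closure contains a nonempty open set, and let $R>0$. There exist $N_s$ and $C$, depending only on $\Omega$, $k$, $R$ and the sequence, with the following property. Let $c,\wt c\in\cY_R$. For $1\le j\le N_s$, let $U_j$ and $\wt U_j$ be arbitrary solutions of~\eqref{EQ:SHG} with boundary data $G_j$ and coefficients $c$ and $\wt c$, respectively, and let $H_j$ and $\wt H_j$ be their data~\eqref{EQ:Data}. Then
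\begin{equation}\label{EQ:Stability}
\|c-\wt c\|_{\cH^1(\Omega)}\le C\sum_{j=1}^{N_s}\|H_j-\wt H_j\|_{\cH^4(\Omega)} .
\end{equation}
In particular, $H_1,\dots,H_{N_s}$ determine $(\Gamma,\eta,\sigma,\gamma)$ in $\cY_R$.
\end{theorem}

The hypothesis holds almost surely for independent samples from any Borel probability measure on $\cG$ whose support has an interior point. The solutions in the theorem may be degenerate, and they may lie on different branches for different $j$.

The proof has two parts. We first derive an estimate with a compact remainder by treating the data as a redundant elliptic system, in the spirit of~\cite{Bal,KS}. We then remove the remainder by compactness. For finite-dimensional unknowns, arguments of the latter kind appear in~\cite{AS,Bourgeois}.

Given two media and solutions $U_j,\wt U_j$ with the same boundary data, let
\[
Y_j=U_j-\wt U_j,\qquad M_j=\tfrac12(U_j+\wt U_j),\qquad m_j=\tfrac12(|U_j|^2+|\wt U_j|^2).
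\]
Since $\cN_c$ is a polynomial of degree two, we have the exact identities
\begin{gather}
\Delta Y_j+V_jY_j+\wh\cN(M_j)=0,\qquad Y_j|_{\pO}=0,\label{EQ:Diff}\\
H_j-\wt H_j=\wh a\,m_j+(a+\wt a)\,M_j\cdot Y_j,\label{EQ:DiffH}
\end{gather}
where $V_j=\frac12D\cN_c\big(\frac12(U_j+M_j)\big)+\frac12D\cN_{\wt c}\big(\frac12(\wt U_j+M_j)\big)$. Define $\Theta_j:\cl\to\R^{3+d}$ by
\[
\Theta_j=\big(m_j,\ M_j\cdot\sA(M_j),\ M_j\cdot\sB(M_j),\ \partial_1M_j\cdot\sS(M_j),\dots,\partial_dM_j\cdot\sS(M_j)\big).
\]

\begin{lemma}\label{LEM:Elliptic}
Let $c,\wt c\in\cY_R$, and let $j$ range over a finite set $J_0$. Suppose that $U_j$ and $\wt U_j$ have $\cH^6$ norm at most $R'$, and that $\sum_j\Theta_j\Theta_j^T\ge\kappa I$ on $\cl$, with $\kappa>0$. Then
\[
\|b\|_{\cH^1}\le C\Big(\sum_{j}\|H_j-\wt H_j\|_{\cH^4}+\sum_j\|Y_j\|_{\cH^2}+\|b\|_{L^2}\Big),
\]
where $C$ depends only on $\Omega$, $k$, $R$, $R'$, $\kappa$ and $|J_0|$.
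\end{lemma}

\begin{proof}
Let $E$ denote the expression in parentheses. Fix $1\le l\le3+d$, and let $\mathbf e_l$ be the $l$th coordinate vector. The weights
\[
\omega_j=\Theta_j^T\Big(\sum_{j'}\Theta_{j'}\Theta_{j'}^T\Big)^{-1}\mathbf e_l
\]
are bounded in $\cH^5$ and satisfy $\sum_j\omega_j\Theta_j=\mathbf e_l$. Put
\[
p_j=\omega_jM_j,\qquad F=\frac1{a+\wt a}\sum_j\omega_j(H_j-\wt H_j).
\]
Then $p_j$ is bounded in $\cH^5\subset C^3(\cl)$, and $\|F\|_{\cH^4}\le CE$.

For $l=1$, \eqref{EQ:DiffH} gives $\wh a=(a+\wt a)(F-\sum_jp_j\cdot Y_j)$. Hence $\|\wh a\|_{\cH^1}\le CE$.

For $l\ge2$, it gives $\sum_jp_j\cdot Y_j=F$. We apply the Laplacian and use~\eqref{EQ:Diff}:
\begin{equation}\label{EQ:Level1}
\sum_jp_j\cdot\wh\cN(M_j)=2\sum_{j,n}\partial_np_j\cdot\partial_nY_j+F_1,\qquad F_1:=\sum_j(\Delta p_j-V_j^Tp_j)\cdot Y_j-\Delta F .
\end{equation}
Here $\|F_1\|_{\cH^2}\le CE$. Because $M_j\cdot\sS(M_j)=0$, the left side of~\eqref{EQ:Level1} equals $\wh\eta$ for $l=2$, equals $\wh\gamma$ for $l=3$, and vanishes for $l>3$. The first two cases give
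\[
\|\wh\eta\|_{\cH^1}+\|\wh\gamma\|_{\cH^1}\le CE .
\]

The absorption appears only at the next order. Let $l=3+i$ with $1\le i\le d$, and apply the Laplacian to~\eqref{EQ:Level1}. Since $p_j$ is bounded in $C^3$, we get
\[
\Big\|\sum_{j,n}\partial_np_j\cdot\partial_n\Delta Y_j\Big\|_{L^2}\le CE .
\]
Substitute~\eqref{EQ:Diff} for $\Delta Y_j$. All the resulting terms are already bounded by $CE$ in $L^2$, except those containing $\nabla\wh\sigma$. Up to sign, these add up to
\[
\sum_n\partial_n\wh\sigma\sum_j\partial_np_j\cdot\sS(M_j)=\sum_n\partial_n\wh\sigma\sum_j\omega_j\,\partial_nM_j\cdot\sS(M_j)=\partial_i\wh\sigma .
\]
Thus $\|\partial_i\wh\sigma\|_{L^2}\le CE$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Stability}]
On $\cY_R$ the norms $\|c-\wt c\|_{\cH^1}$ and $\|b\|_{\cH^1}$ are comparable. If the theorem fails, then for each $n$ there are $c_n,\wt c_n\in\cY_R$ and solutions $U_j^n,\wt U_j^n$, $j\le n$, such that
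\begin{equation}\label{EQ:Contra}
\sum_{j\le n}\|H_j^n-\wt H_j^n\|_{\cH^4}<\frac{t_n}{n},\qquad t_n:=\|b_n\|_{\cH^1}.
\end{equation}
By Lemma~\ref{LEM:Compact} and a diagonal argument, we may assume that $c_n\to c$ and $\wt c_n\to\wt c$ in $\cH^4$, and that $U_j^n\to U_j$ and $\wt U_j^n\to\wt U_j$ in $\cH^6$ for every $j$. The limits are solutions for $c$ and $\wt c$. Since $t_n$ is bounded, $a|U_j|^2=\wt a|\wt U_j|^2$ for all $j$.

\medskip\noindent\emph{Step 1: the limits lie on a common branch.}
By Theorem~\ref{THM:Generic}(i), the closure of the sequence $(G_j)$ contains a ball over which the solutions for both $c$ and $\wt c$ form finitely many branches. Sort the indices $j$ with $G_j$ in this ball according to the pair of branches that carries $(U_j,\wt U_j)$. A finite union of nowhere dense sets is nowhere dense. So there are a smaller ball $\cO$, branches $U$ and $\wt U$ on $\cO$, and an index set $J$ such that $\{G_j:j\in J\}$ is a dense subset of $\cO$ and
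\[
U_j=U(G_j),\qquad\wt U_j=\wt U(G_j),\qquad j\in J .
\]
By continuity, $a|U(G)|^2=\wt a|\wt U(G)|^2$ for all $G\in\cO$. Theorem~\ref{THM:Unique}(i) gives $c=\wt c$ and $U=\wt U$.

\medskip\noindent\emph{Step 2: Lemma~\ref{LEM:Elliptic} applies.}
For $j\in J$, the vectors $\Theta_j^n$ converge uniformly to $\Theta(U(G_j))$, where
\[
\Theta(U)=\Big(|u|^2+|v|^2,\ \ k^2(|u|^2+4|v|^2),\ \ 5k^2\re(u^2v^*),\ \ k\im(u^*\nabla u+2v^*\nabla v)\Big).
\]
The $3+d$ components are linearly independent polynomials in $(U,\nabla U)$. By~\eqref{EQ:Open}, no nontrivial linear combination of them vanishes at a given $x\in\cl$ for all $G\in\cO$. By density, the vectors $\Theta(U(G_j))(x)$, $j\in J$, therefore span $\R^{3+d}$. Finitely many of them span at $x$, and hence near $x$. By compactness of $\cl$, a single finite set $J_0\subset J$ works at every point. So Lemma~\ref{LEM:Elliptic} applies for all large $n$, with a constant independent of $n$.

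For $j\in J$, the matrices $V_j^n$ converge uniformly to $D\cN_c(U(G_j))$, and $U(G_j)$ is nondegenerate. Hence~\eqref{EQ:Diff} gives $\|Y_j^n\|_{\cH^2}\le C_j\|b_n\|_{L^2}$ for large $n$. Lemma~\ref{LEM:Elliptic} and~\eqref{EQ:Contra} now yield
\[
t_n\le C\big(t_n/n+\|b_n\|_{L^2}\big).
\]
After passing to a subsequence, $b_n/t_n$ thus converges weakly in $\cH^1$ and strongly in $L^2$ to a \emph{nonzero} limit $b\in\cH^1\subset L^6$.

\medskip\noindent\emph{Step 3: contradiction.}
Let $Y(G)$ be the solution of~\eqref{EQ:LinY} for this $b$. For $j\in J$, \eqref{EQ:Diff} shows that $Y_j^n/t_n\to Y(G_j)$ in $\cH^2$. Divide~\eqref{EQ:DiffH} by $t_n$ and use~\eqref{EQ:Contra}. In the limit,
\[
\wh a|U(G)|^2+2aU(G)\cdot Y(G)=0
\]
for $G=G_j$, $j\in J$, and hence for all $G\in\cO$. Theorem~\ref{THM:Unique}(ii) gives $b=0$, a contradiction.
\end{proof}

The theorem gives an error bound for least-squares reconstruction from noisy data.

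\begin{corollary}
In the setting of Theorem~\ref{THM:Stability}, suppose that $\sum_{j\le N_s}\|H_j^\delta-H_j\|_{L^2}^2\le\delta^2$. Then the misfit $\sum_{j\le N_s}\|\wt H_j-H_j^\delta\|_{L^2}^2$ attains its minimum over all $\wt c\in\cY_R$ and all corresponding solutions $\wt U_j$. Every minimizer satisfies $\|c-\wt c\|_{\cH^1}\le C\delta^{1/3}$.
\end{corollary}

\begin{proof}
Lemma~\ref{LEM:Compact} gives a minimizer, and it bounds $H_j$ and $\wt H_j$ uniformly in $\cH^6$. Minimality gives $\|H_j-\wt H_j\|_{L^2}\le2\delta$. Now combine~\eqref{EQ:Stability} with the interpolation inequality $\|f\|_{\cH^4}\le C\|f\|_{L^2}^{1/3}\|f\|_{\cH^6}^{2/3}$.
\end{proof}

\section{Concluding remarks}\label{SEC:Concl}

In dimensions two and three, neither the solvability of~\eqref{EQ:SHG} nor the stable recovery of its coefficients requires weak illumination. Uniqueness for the forward problem can fail at large amplitude, but the stability estimate holds for every choice of solutions.

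Several questions remain. The constants $N_s$ and $C$ in Theorem~\ref{THM:Stability} come from a compactness argument, and we have no bound for them. The illuminations vary in an open set of pairs $(g,h)$, so the second harmonic input may be arbitrarily weak, but the case $h=0$ is not covered. That case would be most natural with the impedance condition for $v$ suggested in~\cite{RS}. Our a priori bound uses both $\sigma>0$ and $d\le3$. The Maxwell model, which is the remaining direction proposed in~\cite{RS}, is not treated here.

\appendix

\section{The boundary flux estimate}\label{APP:Flux}

We prove Proposition~\ref{PROP:Flux} for $d=3$. If $d=2$, regard $\Phi$ as a function on the cylinder $\Omega\times\R$. The local estimates below hold there unchanged. In the final covering argument one covers $\pO\times[0,1]$, which only alters constants.

Let $\rho$ be the distance to $\pO$. It is smooth near $\pO$, where $|\nabla\rho|=1$, and $\nabla\rho=-\nu$ on $\pO$. For a given center $x_0$ write $\Omega_r=\Omega\cap B(x_0,r)$. Set
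\[
\mu(E)=\int_{E\cap\Omega}(1+|\Phi|^2)\,dx,\qquad F=\Delta\Phi+\gamma\nabla P(\Phi).
\]
The symbol $\lesssim$ hides constants that depend only on $\Omega$, $P$ and $K$.

\begin{lemma}\label{LEM:Cutoff}
Let $0<\ell\le1$. Let $\chi$ be a Lipschitz function that vanishes outside a bounded set $E$, with $0\le\chi\le1$ and $|\nabla\chi|\le1/\ell$. Then
\[
\int_\Omega\chi^2|\nabla\Phi|^2\lesssim\ell^{-2}\mu(E)+\mu(E)^3 .
\]
\end{lemma}

\begin{proof}
We have $\chi\Phi\in\cH^1_0(\Omega)$. By~\eqref{EQ:Ineq},
\[
\|\nabla(\chi\Phi)\|_{L^2}^2=\int|\nabla\chi|^2|\Phi|^2-\int\chi^2\,\Phi\cdot\Delta\Phi\lesssim\ell^{-2}\mu(E)+\int_{E\cap\Omega}|\Phi|^{3/2}|\chi\Phi|^{3/2}.
\]
By the H\"older and Sobolev inequalities, the last integral is at most
\[
\mu(E)^{3/4}\|\chi\Phi\|_{L^6}^{3/2}\lesssim\mu(E)^{3/4}\|\nabla(\chi\Phi)\|_{L^2}^{3/2}.
\]
Young's inequality finishes the proof.
\end{proof}

Taking $\chi=1$ on $\Omega$, or a cutoff in the third variable if $d=2$, proves the first assertion of Proposition~\ref{PROP:Flux}.

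Next we record a Rellich--Pohozaev identity that contains no cubic term. Let $X$ be a $C^2$ vector field on $\cl$ with bounded support, and put $\vartheta=\gamma^{-1}\dv(\gamma X)$. Then
\begin{multline}\label{EQ:Poho}
\int_\Omega\Big[\sum_{i,j}\partial_iX_j\,\partial_i\Phi\cdot\partial_j\Phi+\Big(\frac{X\cdot\nabla\gamma}{3\gamma}-\frac{\dv X}{6}\Big)|\nabla\Phi|^2\Big]\\
=\frac12\int_{\pO}(X\cdot\nu)|\dn\Phi|^2-\frac13\int_\Omega\sum_i\partial_i\vartheta\,\partial_i\Phi\cdot\Phi-\int_\Omega F\cdot\Big((X\cdot\nabla)\Phi+\frac\vartheta3\Phi\Big).
\end{multline}
To verify it, expand the last integral using $\Phi|_{\pO}=0$. The Laplacian contributes
\begin{align*}
\int\Delta\Phi\cdot(X\cdot\nabla)\Phi&=\frac12\int_{\pO}(X\cdot\nu)|\dn\Phi|^2-\int\sum_{i,j}\partial_iX_j\,\partial_i\Phi\cdot\partial_j\Phi+\frac12\int(\dv X)|\nabla\Phi|^2,\\
\frac13\int\vartheta\,\Delta\Phi\cdot\Phi&=-\frac13\int\vartheta|\nabla\Phi|^2-\frac13\int\sum_i\partial_i\vartheta\,\partial_i\Phi\cdot\Phi .
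\end{align*}
The two cubic terms cancel, because $\int\gamma X\cdot\nabla[P(\Phi)]=-\int\vartheta\gamma P(\Phi)$ and $\Phi\cdot\nabla P(\Phi)=3P(\Phi)$.

The following lemma lowers the cubic power in Lemma~\ref{LEM:Cutoff} to a square. It applies~\eqref{EQ:Poho} across a well-chosen thin shell. This is related to the use of well-chosen spheres in Souplet's work on the Lane--Emden system~\cite{Souplet}.

\begin{lemma}\label{LEM:Local}
There is $r_0\in(0,1]$ such that, if $r\le r_0$ and either $x_0\in\pO$ or $B(x_0,2r)\subset\Omega$, then
\[
\int_{\Omega_r}|\nabla\Phi|^2\lesssim\frac1r\Big(\mu(\Omega_{2r})+\frac1r\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\mu(\Omega_{2r})+1/r$ and $n=\lceil\sqrt{r\Lambda}\,\rceil$, so that $r\Lambda\le n^2\le4r\Lambda$. Put $\ell=r/(3n)$. Divide $\Omega_{2r}\setminus\Omega_r$ into $n$ concentric shells of thickness $3\ell$. One of them, $E=\Omega_{t+3\ell}\setminus\Omega_t$, has $\mu(E)\le\Lambda/n$. On its middle third $E'=\Omega_{t+2\ell}\setminus\Omega_{t+\ell}$, Lemma~\ref{LEM:Cutoff} gives
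\begin{equation}\label{EQ:Shell}
\int_{E'}|\nabla\Phi|^2+\ell^{-2}\mu(E')\lesssim\frac{\Lambda}{n\ell^2}+\frac{\Lambda^3}{n^3}\lesssim\frac{n\Lambda}{r^2}.
\end{equation}

In the interior case let $X_0=x-x_0$. In the boundary case let
\[
X_0=x-x_0-s\nabla\rho,\qquad s=(x-x_0)\cdot\nabla\rho-\rho .
\]
Then $X_0\cdot\nabla\rho=\rho$, so $X_0$ is tangent to $\pO$. Also, $s$ and $\nabla s=\nabla^2\rho\,(x-x_0)$ are $O(r)$ on $\Omega_{2r}$. In both cases, therefore, on $\Omega_{2r}$,
\[
|X_0|\lesssim r,\qquad DX_0=I+O(r),\qquad|D^2X_0|\lesssim1 .
\]
Let $\chi$ be a smooth cutoff that equals $1$ on $B(x_0,t+\ell)$ and vanishes outside $B(x_0,t+2\ell)$, with $|\nabla^j\chi|\lesssim\ell^{-j}$ for $j\le2$. Apply~\eqref{EQ:Poho} with $X=\chi X_0$. The boundary term vanishes.

On $\Omega_{t+\ell}$, the integrand on the left of~\eqref{EQ:Poho} is at least $(\frac12-Cr)|\nabla\Phi|^2$. The integrands on the right are bounded there by $\frac14|\nabla\Phi|^2+C(1+|\Phi|^2)$.

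On $E'$ we have $|DX|+|\vartheta|\lesssim n$ and $|\nabla\vartheta|\lesssim n/\ell$. So every integrand is bounded there by $Cn\big(|\nabla\Phi|^2+\ell^{-2}(1+|\Phi|^2)\big)$.

For small $r_0$, these bounds and~\eqref{EQ:Shell} give
\[
\int_{\Omega_r}|\nabla\Phi|^2\lesssim\Lambda+\frac{n^2\Lambda}{r^2}\lesssim\frac{\Lambda^2}{r}.\qedhere
\]
\end{proof}

Lemma~\ref{LEM:Local} and the usual Rellich multiplier would give~\eqref{EQ:Flux} with a large constant in place of $\eps$. To gain smallness, we use a multiplier whose symmetric gradient is small near the boundary. It has the form of a Kirchhoff--Love plate displacement.

\begin{proof}[Proof of~\eqref{EQ:Flux}]
Let $\eps\in(0,1)$, $0<r\le\eps r_0/2$ and $x_0\in\pO$. Let $f$ be a smooth cutoff with $0\le f\le1$ that equals $1$ on $B(x_0,r)$ and vanishes outside $B(x_0,2r)$, with $|\nabla^jf|\lesssim r^{-j}$ for $j\le3$. Take
\[
X=\rho\nabla f-f\nabla\rho .
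\]
Then $X\cdot\nu=f$ on $\pO$. The symmetric part of $DX$, which is all that enters~\eqref{EQ:Poho}, equals $\rho\nabla^2f-f\nabla^2\rho$. Moreover $|X|\lesssim1$, $|\vartheta|\lesssim r^{-1}$ and $|\nabla\vartheta|\lesssim r^{-2}$. Hence~\eqref{EQ:Poho} gives
\begin{equation}\label{EQ:Rellich}
r^2\int_{\pO\cap B(x_0,r)}|\dn\Phi|^2\lesssim\int_{\Omega_{2r}}(r^2+\rho)|\nabla\Phi|^2+\int_{\Omega_{2r}}(1+|\Phi|)|\nabla\Phi|+r\mu(\Omega_{2r}).
\end{equation}

Let $\Lambda=\mu(\Omega_{4r})+1/r$. By Lemma~\ref{LEM:Local}, the quantity $I=\int_{\Omega_{2r}}|\nabla\Phi|^2$ satisfies $rI\lesssim\Lambda^2$. We estimate the right side of~\eqref{EQ:Rellich} term by term.
\begin{itemize}
\item The last term is at most $r\Lambda\le\eps\Lambda^2$.
\item The second integral is $\lesssim\eps rI+(\eps r)^{-1}\Lambda\lesssim\eps\Lambda^2+\eps^{-3}r^{-2}$.
\item The part of the first integral over $\{\rho\le\eps r\}$ is at most $2\eps rI\lesssim\eps\Lambda^2$.
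\item Cover $\Omega_{2r}\cap\{\rho>\eps r\}$ by $O(\eps^{-3})$ balls of radius $\eps r/4$ centered in this set. Their doubles lie in $\Omega_{4r}\cap L_r$, where
\[
L_r:=\{x\in\Omega:\ \eps r/2<\rho(x)<4r\}.
\]
By the interior case of Lemma~\ref{LEM:Local}, the rest of the first integral is at most $C_\eps\big(\mu(\Omega_{4r}\cap L_r)+1/r\big)^2$.
\end{itemize}
The area of $\pO\cap B(x_0,r)$ is $O(r^2)$, so the Cauchy--Schwarz inequality yields
\[
\int_{\pO\cap B(x_0,r)}|\dn\Phi|\le C\sqrt\eps\,\mu(\Omega_{4r})+C_\eps\,\mu(\Omega_{4r}\cap L_r)+C_\eps r^{-1},
\]
with $C$ independent of $\eps$ and $r$, and $C_\eps$ independent of $r$. Cover $\pO$ by $O(r^{-2})$ such balls whose fourfold enlargements have bounded overlap. Summing,
\[
\|\dn\Phi\|_{L^1(\pO)}\le C\sqrt\eps\,\mu(\Omega)+C_\eps\,\mu(L_r)+C_\eps r^{-3}.
\]
The left side does not depend on $r$. The layers $L_r$ for $r=r_j:=(\eps/8)^jr_0$, $j=1,\dots,J$, are pairwise disjoint. Averaging over $j$ therefore gives
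\[
\|\dn\Phi\|_{L^1(\pO)}\le\Big(C\sqrt\eps+\frac{C_\eps}{J}\Big)\mu(\Omega)+C_\eps r_J^{-3}.
\]
Choosing first $\eps$ small and then $J$ large makes the coefficient of $\mu(\Omega)$ as small as we wish. This proves~\eqref{EQ:Flux}.
\end{proof}

\section{Complex geometrical optics solutions}\label{APP:CGO}

\begin{proof}[Proof of Lemma~\ref{LEM:CGO}]
We use H\"ahner's periodic construction~\cite{Hahner}. Choose coordinates in which $\theta$ is the first basis vector, and a cube $(-L,L)^d$ containing $\cl$. Extend $V$ to an $\cH^6$ function with compact support in the cube. Consider the Sobolev spaces spanned by the functions $e^{i\xi\cdot x}$ with $\xi\in\frac\pi L(\mathbb Z^d+\frac12\theta)$.

Since $\zeta\cdot\zeta=0$, conjugating $\Delta$ by $e^{\zeta\cdot x}$ gives $\Delta+2\zeta\cdot\nabla$. The symbol of this operator has imaginary part $2\tau\xi_1$, whose modulus is at least $\pi\tau/L$. So the operator has an inverse of norm at most $L/(\pi\tau)$ on each of these spaces. Multiplication by $V$ is bounded on the spaces of order $0$, $4$ and $6$. For large $\tau$, a Neumann series shows that $\Delta+2\zeta\cdot\nabla+V$ has an inverse $\mathcal K_\zeta$ of norm $O(1/\tau)$ on each of them.

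For (a), extend $Z$ by zero and note that $e^{-\zeta\cdot x}Z=\mathcal K_\zeta\big(e^{-\zeta\cdot x}(\Delta+V)Z\big)$. For (b), take $r=-\mathcal K_\zeta(Vw)$.

For (c), extend a real $F\in\cH^4$ with compact support in the cube. The real part of $e^{\zeta\cdot x}\mathcal K_\zeta(e^{-\zeta\cdot x}F)$ solves $(\Delta+V)W=F$. It belongs to $\cH^6(\Omega)$ by interior regularity in the cube.

For (d), suppose that a real linear form $\lambda_0\cdot W(x)+\sum_n\lambda_n\cdot\partial_nW(x)$ vanishes on all real solutions. It then vanishes on the solutions in (b), so
\[
\lambda_0\cdot(w+r(x))+\sum_n\lambda_n\cdot\big(\zeta_n(w+r(x))+\partial_nr(x)\big)=0,\qquad\|r\|_{C^1(\cl)}=O(1/\tau).
\]
Divide by $\tau$, let $\tau\to\infty$ and take real parts. This gives $\sum_n\theta_n\lambda_n\cdot w=0$ for all unit vectors $\theta$ and all $w$, so $\lambda_1=\dots=\lambda_d=0$. The same identity then gives $\lambda_0=0$.
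\end{proof}

\end{document}
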